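\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Sg{\mathcal{S}}
\def\one{\mathsf{1}}
\def\eps{\varepsilon}
\def\sbs{\subseteq}
\def\MD{M\!D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[$L$-embedded Lipschitz-free spaces]{A metric characterization of $L$-embedded Lipschitz-free spaces}
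\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all complete metric spaces $M$ for which the Lipschitz-free space $\F(M)$ is $L$-embedded in its bidual. This happens exactly when the ultrapowers of $M$ are obtained by attaching spaces to single points of $M$, and $M$ is attached in the same way, infinitesimally, to almost every point of each of its curve fragments. For length spaces the criterion says that arcs of bounded length between two given points must spend a definite time in one set of finite $\H^1$-measure. In particular, $\F(M)$ is $L$-embedded for every proper connected space with locally finite $\H^1$-measure, which was known for geodesic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F(M)$ be the Lipschitz-free space of a complete metric space $M$ (definitions are collected in Section~\ref{sec:prelims}). When $M$ is a separable Banach space, C\'uth and Kalenda \cite{CK}, building on \cite{CKK}, have shown that $\F(M)$ is complemented in its bidual exactly when $M$ is isomorphic to a Hilbert space. We are concerned with the stronger property of being $L$-embedded in the bidual. It holds for $\R$-trees, by Godard's theorem \cite{Godard}, and for proper purely $1$-unrectifiable spaces (see \cite[Section~6]{APS}, and \cite{Kalton,AGPP} for the underlying results). It fails for $\ell_p$, $1<p<\infty$ \cite{PRZ}, and in fact for all Banach spaces of dimension at least two \cite{B1}.

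The result closest to ours is due to Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite{B2}: $\F(M)$ is $L$-embedded if $M$ is proper, geodesic, and has locally finite $\H^1$-measure. They suggest that $L$-embeddability is a one-dimensional phenomenon. We replace their three hypotheses by a necessary and sufficient condition.

Call a closed subset $A$ of a metric space $Y$ a \emph{trunk} of $Y$ if there is a retraction $\pi\colon Y\to A$ such that
\begin{equation}\label{eq:trunk}
d(x,y)=d(x,\pi x)+d(\pi x,\pi y)+d(\pi y,y)\quad\text{whenever }\pi x\ne\pi y.
\end{equation}
Thus $Y$ is obtained by attaching metric spaces to single points of $A$. A compact set $K$ is a trunk exactly when the nonnegative quantity
\[
\Delta_K(x,y)=\max_{x',y'}d(x',y')-\big(d(x,y)-d(x,K)-d(y,K)\big)^+
\]
vanishes identically. Here $x'$ and $y'$ range over the points of $K$ nearest to $x$ and to $y$. A \emph{fragment} is a nonempty compact set bi-Lipschitz equivalent to a subset of $\R$.

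\begin{theorem*}[Theorem~\ref{thm:main}]
Let $M$ be a complete metric space. Then $\F(M)$ is $L$-embedded in its bidual if and only if the following two conditions hold.
\begin{enumerate}
\item[(I)] $M$ is a trunk of each of its ultrapowers.
\item[(II)] For every fragment $K\sbs M$ and $\H^1$-almost every $p\in K$,
\[
\Delta_K(x,y)=o\big(\max\{d(x,p),d(y,p)\}\big)\quad\text{as }x,y\to p\text{ in }M.
\]
\end{enumerate}
\end{theorem*}

Condition (I) is automatic for proper spaces, and (II) is vacuous for purely $1$-unrectifiable ones. It follows quickly that ``geodesic'' can be weakened to ``connected'' in the theorem of \cite{B2} (Corollary~\ref{cor:connected}). In the other direction, a separable space with $L$-embedded free space is the union of countably many fragments and a purely $1$-unrectifiable set (Corollary~\ref{cor:structure}). This gives a precise form to the suggestion of \cite{B2}.

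For length spaces the criterion becomes simpler. The theorem of \cite{B2} is the case in which the set $E$ below can be taken to be a ball.

\begin{theorem*}[Theorem~\ref{thm:length}]
Let $M$ be a complete length space. Then $\F(M)$ is $L$-embedded in its bidual if and only if, for all $a\neq b$ in $M$ and $\Lambda,\eps>0$, there is a compact set $E$ with $\H^1(E)<\infty$ that meets every arc from $a$ to $b$ of length at most $\Lambda$ in a set of $\H^1$-measure at least $d(a,b)-\eps$.
\end{theorem*}

We also show that, among length spaces, $L$-embeddability is a bi-Lipschitz invariant. Examples~\ref{ex:dust} and~\ref{ex:ladder} show that in Corollary~\ref{cor:connected} connectedness cannot be dropped, and local finiteness cannot be relaxed to $\sigma$-finiteness.

The main step is to describe the kernel of the $L$-projection by means of De Leeuw representing measures. Such measures were applied to $L$-projections in \cite{APS,B1}. We combine them with Ekeland's variational principle and an estimate for chains of points. The device of flattening a Lipschitz function by making some steps of a chain cheap comes from work on purely unrectifiable sets \cite{Bate,AGPP}. In Section~\ref{sec:length} we also use the idea, from \cite{B2} and \cite{Godefroy}, of working with a quotient of $L_1$.

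\medskip
\noindent\textbf{AI usage statement.} This paper, including its proofs, was produced by an AI system.

\section{Notation and preliminaries}\label{sec:prelims}

\subsection{Banach spaces and $L$-embeddability}

Scalars are real. A Banach space $X$ is \emph{$L$-embedded} (in its bidual) if there is a linear projection $P$ of $X^{**}$ onto $X$ with $\|\varphi\|=\|P\varphi\|+\|\varphi-P\varphi\|$ for all $\varphi$. In that case
\begin{equation}\label{eq:P}
\|P\varphi\|=\|\varphi\|-\dist(\varphi,X).
\end{equation}
Such spaces are weakly sequentially complete \cite[Lemme~4]{Godefroy}. See \cite{HWW} for the general theory.

\begin{lemma}\label{lem:ekeland}
Let $\Sg$ be a linear subspace of $X^{**}$ with $X\cap\Sg=\{0\}$. Suppose that $\Sg$ contains every $\psi\in X^{**}$ for which there is $\omega\in(0,1)$ with
\begin{equation}\label{eq:sing}
\|\psi\|\le\|\psi-m\|+\omega\|m\|\quad\text{for all }m\in X.
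\end{equation}
Then $X$ is $L$-embedded.
\end{lemma}

\begin{proof}
Fix $\varphi\in X^{**}$ and $\omega\in(0,1)$. We apply Ekeland's principle \cite[Lemma~3.13]{Phelps} to the function $m\mapsto\|\varphi-m\|$ on $X$, starting at $0$. It gives $m_0\in X$ such that $\psi=\varphi-m_0$ satisfies \eqref{eq:sing} and $\|\psi\|+\omega\|m_0\|\le\|\varphi\|$. Hence $X^{**}=X\oplus\Sg$. In particular $m_0$ does not depend on $\omega$, and we may let $\omega\to1$.
\end{proof}

\subsection{Lipschitz-free spaces}

From now on $(M,d)$ is a complete metric space with base point $0$, and $B(p,r)$ is an open ball. The space $\Lip_0(M)$ of real Lipschitz functions vanishing at $0$ is normed by the Lipschitz constant. The closed span of the evaluations $\delta_x$ in its dual is $X=\F(M)$. We have $X^*=\Lip_0(M)$, and on bounded sets the weak$^*$ topology is that of pointwise convergence \cite{Weaver}. An arbitrary Lipschitz function $f$ is identified with $f-f(0)$. If a net $(g_\alpha)$ of $1$-Lipschitz functions tends pointwise to $0$, then
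\begin{equation}\label{eq:dist}
\dist(\varphi,X)\ge\limsup_\alpha\langle g_\alpha,\varphi\rangle\qquad(\varphi\in X^{**}).
\end{equation}

Let $\widetilde M=\{(x,y)\in M^2:x\ne y\}$. The De Leeuw map $\Phi f(x,y)=(f(x)-f(y))/d(x,y)$ is an isometry of $\Lip_0(M)$ into $\ell_\infty(\widetilde M)$. A \emph{measure on $\widetilde M$} will mean a nonnegative, bounded, finitely additive measure defined on all subsets of $\widetilde M$. Every $\psi\in X^{**}$ equals $\Phi^*\mu$ for such a measure with $\|\mu\|=\|\psi\|$. Indeed, take a Hahn--Banach extension, and replace its negative part by the image of that part under the flip $(x,y)\mapsto(y,x)$.

\subsection{Fragments and metric differentials}

We write $\lambda$ for Lebesgue measure and $\H^1$ for one-dimensional Hausdorff measure. A space has \emph{locally finite} $\H^1$-measure if its compact subsets have finite measure. A set is \emph{purely $1$-unrectifiable} if it contains no fragment of positive measure. Each fragment $K$ has a \emph{parametrization}, that is, a bijection $\gamma$ from a compact subset of $\R$ onto $K$ with
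\[
|s-t|\le d(\gamma(s),\gamma(t))\le L|s-t|
\]
for some $L$. A \emph{gap} of a compact subset of $\R$ is a bounded component of its complement.

\begin{theorem}[{Kirchheim \cite[Theorem~2 and Lemma~4]{Kirchheim}}]\label{thm:kirchheim}
Let $T\sbs\R$ be compact and $\sigma\colon T\to M$ Lipschitz. The limit $\MD(\sigma,s)=\lim_{T\ni t\to s}d(\sigma(s),\sigma(t))/|s-t|$ exists for almost every $s\in T$. If it is positive on a set $B$ of positive measure and $0<\eta<1$, then there are $c>0$ and a compact set $A\sbs B$ of positive measure with
\[
(1-\eta)\,d(\sigma(s),\sigma(t))\le c|s-t|\le d(\sigma(s),\sigma(t))\qquad(s,t\in A).
\]
\end{theorem}

\subsection{Trunks and ultrapowers}

The \emph{excess} of a pair of points over a nonempty set $A$ is
\[
e_A(x,y)=\big(d(x,y)-d(x,A)-d(y,A)\big)^+ .
\]
It is symmetric, lies between $0$ and $d(x,y)$, and increases with $A$. If $A$ is a trunk of $Y$, then \eqref{eq:trunk} shows that $\pi x$ is the unique point of $A$ nearest to $x$, and that
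\begin{equation}\label{eq:excess}
d(\pi x,\pi y)=e_A(x,y)\qquad(x,y\in Y).
\end{equation}
Hence $\pi$ is $1$-Lipschitz, and it is locally constant on $Y\setminus A$.

Let $\U$ be an ultrafilter on an arbitrary set. The \emph{ultrapower} $M^\U$ consists of the bounded families $(x_i)$ in $M$, with distance $\lim_\U d(x_i,y_i)$, where families at distance zero are identified. It contains $M$ as a closed subset, and equals $M$ if $M$ is proper (that is, if closed balls are compact).

When a compact set $K$ is under discussion, $x'$ denotes a point of $K$ nearest to $x$. Thus $e_K(x,y)\le d(x',y')\le e_K(x,y)+\Delta_K(x,y)$. For $\eta,r>0$ put
\[
G_K(\eta,r)=\big\{p\in K:\ \Delta_K(x,y)\le\eta\max\{d(x,p),d(y,p)\}\text{ for all }x,y\in B(p,r)\big\}.
\]
These sets are closed and grow as $r$ decreases. Condition (II) says that $\bigcup_rG_K(\eta,r)$ has full measure in $K$ for every fragment $K$ and every $\eta>0$.

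\section{Complete metric spaces}

\subsection{Necessity of the two conditions}

In this subsection $X=\F(M)$ is $L$-embedded, with projection $P$. Both conditions will come from the following inequality.

\begin{lemma}[Separated Pairs]\label{lem:pairs}
Let $K\sbs M$ be compact and $0<\eps<1$. Let $I$ be the disjoint union of finite sets $I_n$, $n\in\N$, and let $x_i,y_i\in M$ for $i\in I$. Put
\[
S_n=\sum_{i\in I_n}\big(d(x_i,K)+d(y_i,K)\big),\qquad \tau_n=\sum_{i\in I_n}(\delta_{x_i'}-\delta_{y_i'}).
\]
Assume that
\begin{enumerate}
\item[(a)] $d(z,w)\ge(1-\eps)(d(z,K)+d(w,K))$ if $z\in\{x_i,y_i\}$, $w\in\{x_j,y_j\}$ and $i\ne j$;
\item[(b)] $S_n$ and $\sum_{I_n}d(x_i,y_i)$ are bounded, and $\{\tau_n\}$ is relatively weakly compact in $X$.
\end{enumerate}
If $\tau$ is the weak limit of $\tau_n$ along a free ultrafilter $\V$ on $\N$, then
\[
\|\tau\|\le\lim_\V\Big(\sum_{i\in I_n}e_K(x_i,y_i)+2\eps S_n\Big).
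\]
\end{lemma}

\begin{proof}
Suppose that points $z_k$ and radii $0\le r_k\le d(z_k,K)$ satisfy $d(z_k,z_l)\ge r_k+r_l$ for $k\ne l$. For any signs, the function
\[
g=\sum_k\pm\,(r_k-d(\cdot,z_k))^+
\]
vanishes on $K$ and takes the value $\pm r_k$ at $z_k$, and its terms are nonzero on disjoint balls. It is $1$-Lipschitz, because for $z,w$ in two different balls
\[
|g(z)-g(w)|\le r_k+r_l-d(z,z_k)-d(w,z_l)\le d(z,w).
\]

Let $\psi_1,\psi_2,\varphi\in X^{**}$ be the weak$^*$ limits along $\V$ of
\[
\sum_{I_n}(\delta_{x_i}-\delta_{x_i'}),\qquad\sum_{I_n}(\delta_{y_i}-\delta_{y_i'}),\qquad\sum_{I_n}(\delta_{x_i}-\delta_{y_i}),
\]
so that $\varphi=\psi_1-\psi_2+\tau$. Form $g_N$ from the points $x_i$, $i\in\bigcup_{n\ge N}I_n$, with radii $(1-\eps)d(x_i,K)$ and positive signs. Then $g_N\to0$ pointwise. So \eqref{eq:dist} gives $\dist(\psi_1,X)\ge(1-\eps)\lim_\V\sum_{I_n}d(x_i,K)$, while $\|\psi_1\|\le\lim_\V\sum_{I_n}d(x_i,K)$. The same applies to $\psi_2$, and \eqref{eq:P} yields
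\[
\|P\psi_1\|+\|P\psi_2\|\le\eps\lim_\V S_n.
\]

Next choose $\alpha_i\in[0,d(x_i,K)]$ and $\beta_i\in[0,d(y_i,K)]$ with
\[
\alpha_i+\beta_i=\min\{d(x_i,y_i),\,d(x_i,K)+d(y_i,K)\}=d(x_i,y_i)-e_K(x_i,y_i).
\]
Repeat the argument with radius $(1-\eps)\alpha_i$ and positive sign at $x_i$, and radius $(1-\eps)\beta_i$ and negative sign at $y_i$. We get $\dist(\varphi,X)\ge\lim_\V(\sum_{I_n}(\alpha_i+\beta_i)-\eps S_n)$. Since $\|\varphi\|\le\lim_\V\sum_{I_n}d(x_i,y_i)$, it follows that
\[
\|P\varphi\|\le\lim_\V\Big(\sum_{I_n}e_K(x_i,y_i)+\eps S_n\Big).
\]
To conclude, note that $\tau=P\varphi-P\psi_1+P\psi_2$.
\end{proof}

\begin{proposition}\label{prop:necI}
If $\F(M)$ is $L$-embedded, then {\rm(I)} holds.
\end{proposition}

\begin{proof}
Let $\xi=(x_i)\in M^\U$ and $r=d(\xi,M)$, and let $\delta_\xi\in X^{**}$ be the weak$^*$ limit of $\delta_{x_i}$. Applying \eqref{eq:dist} to the functions $d(\cdot,F)$, where $F\ni0$ is finite, gives $\dist(\delta_\xi,X)\ge r$. By \eqref{eq:P},
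\[
\|P\delta_\xi-\delta_a\|\le d(\xi,a)-r\qquad(a\in M).
\]
So any sequence $(a_k)$ in $M$ with $d(\xi,a_k)\to r$ is Cauchy. Its limit $\pi\xi$ satisfies $P\delta_\xi=\delta_{\pi\xi}$ and $d(\xi,\pi\xi)=r$. The same inequality now gives
\begin{equation}\label{eq:gate}
d(\xi,a)=d(\xi,\pi\xi)+d(\pi\xi,a)\qquad(a\in M).
\end{equation}
Thus $\pi$ is a retraction, and \eqref{eq:trunk} holds when one of the two points lies in $M$.

Now let $\xi=(x_i)$ and $\zeta=(y_i)$ lie outside $M$, with $p=\pi\xi\ne q=\pi\zeta$. Put $K=\{p,q\}$ and fix $\eps\in(0,1)$. By \eqref{eq:gate}, $x_i'=p$ and $y_i'=q$ for $\U$-most $i$. Also, for each $w\in M$,
\[
d(\xi,w)\ge d(\xi,K)+d(w,K)>(1-\eps)\big(d(\xi,K)+d(w,K)\big),
\]
and likewise for $\zeta$. We can therefore choose indices $i_1,i_2,\dots$ inductively so that the pairs $(x_{i_n},y_{i_n})$ have nearest points $(p,q)$ and satisfy (a), and so that $d(x_{i_n},p)$, $d(y_{i_n},q)$, $d(x_{i_n},y_{i_n})$ converge to $d(\xi,p)$, $d(\zeta,q)$, $d(\xi,\zeta)$. Lemma~\ref{lem:pairs}, with one pair in each $I_n$, gives
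\[
d(p,q)\le e_K(\xi,\zeta)+2\eps\big(d(\xi,p)+d(\zeta,q)\big).
\]
Letting $\eps\to0$ we obtain $0<d(p,q)\le(d(\xi,\zeta)-d(\xi,p)-d(\zeta,q))^+$, which implies \eqref{eq:trunk}.
\end{proof}

\begin{proposition}\label{prop:necII}
If $\F(M)$ is $L$-embedded, then {\rm(II)} holds.
\end{proposition}

\begin{proof}
Suppose that (II) fails for a fragment $K$ with parametrization $\gamma\colon A_0\to K$. Then for some $\eta\in(0,1)$ the set $B=\gamma^{-1}(K\setminus\bigcup_rG_K(\eta,r))$ has positive measure. Fix $0<\eps<\eta/12$. By Theorem~\ref{thm:kirchheim} and McShane's extension theorem, there are a compact set $A\sbs B$ of positive measure and a $1$-Lipschitz function $u\colon M\to\R$ with $|u(a)-u(b)|\ge(1-\eps)d(a,b)$ on $\gamma(A)$.

Let $s$ be a density point of $A$. For small $r$, each point of $K$ within $2r$ of $\gamma(s)$ is within $\eps r$ of $\gamma(A)$. Any two such points $a,b$ therefore satisfy $|u(a)-u(b)|\ge d(a,b)-8\eps r$. Since $s\in B$, there are arbitrarily small $r>0$ and points $x,y$ within $r$ of $\gamma(s)$ whose nearest points can be chosen with $d(x',y')>e_K(x,y)+\eta r$. The points $x',y'$ are within $2r$ of $\gamma(s)$. After exchanging $x$ and $y$ if necessary,
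\begin{equation}\label{eq:bad}
u(x')-u(y')\ge e_K(x,y)+(\eta-8\eps)r.
\end{equation}

By Vitali's covering theorem, for each $n$ we can choose finitely many such configurations $(s_i,r_i,x_i,y_i)$, $i\in I_n$, so that the intervals $[s_i-2r_i,s_i+2r_i]$ are disjoint and $R_n=\sum_{I_n}r_i\ge\lambda(A)/8$. We also require $r_i\le1$, and $r_i\le\frac\eps2d(w,K)$ for each point $w\notin K$ of the form $x_j$ or $y_j$ chosen at an earlier stage. By disjointness, $(R_n)$ is bounded.

We check (a). For distinct $i,j\in I_n$ we have $d(\gamma(s_i),\gamma(s_j))\ge2r_i+2r_j$, and so
\[
d(z,w)\ge r_i+r_j\ge d(z,K)+d(w,K).
\]
If $w$ comes from an earlier stage than $z$, then (a) is trivial when $w\in K$. Otherwise it follows from $d(z,w)\ge d(w,K)-d(z,K)$ and $d(z,K)\le\frac\eps2d(w,K)$.

For (b), both sums are at most $2R_n$. Moreover, $\tau_n$ is the image under the linearization of $\gamma$ of an element of $\F(A_0)\sbs\F(\R)=L_1(\R)$. This element is a signed sum of indicators of disjoint intervals, because the parameters of $x_i'$ and $y_i'$ lie in $[s_i-2r_i,s_i+2r_i]$. These functions are bounded by $1$ and supported in a fixed bounded interval, so they form a relatively weakly compact set.

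Since $\|\tau\|\ge\lim_\V\langle u,\tau_n\rangle$, Lemma~\ref{lem:pairs} and \eqref{eq:bad} give $(\eta-8\eps)\lim_\V R_n\le4\eps\lim_\V R_n$. This contradicts the choice of $\eps$.
\end{proof}

\subsection{Chains}

A \emph{chain} from $a$ to $b$ is a finite sequence $a=z_0,\dots,z_n=b$ in $M$. Its \emph{length} is $\sum_id(z_{i-1},z_i)$. We first show that, near the good points of a fragment, a chain can advance only through its excess.

\begin{lemma}\label{lem:blocks}
Let $K\sbs M$ be compact and $0<\eta<1$, and let $u\colon K\to\R$ satisfy $(1-\eta)d(a,b)\le|u(a)-u(b)|\le d(a,b)$. Let $K'\sbs G_K(\eta,r_0)$ be compact, and put
\[
v(a)=\lambda\big(u(K')\cap(-\infty,u(a)]\big)\qquad(a\in K).
\]
Then every chain of length $\ell<r_0/2$ with $z_0,z_n\in K'$ satisfies
\[
|v(z_0)-v(z_n)|\le\sum_{i=1}^ne_{K'}(z_{i-1},z_i)+20\eta\ell .
\]
\end{lemma}

\begin{proof}
Write $h=d(\cdot,K')$, and fix a nearest point $x'\in K$ for each $x\in M$. For $a\in K$, the distance from $u(a)$ to $u(K')$ is at least $(1-\eta)h(a)$. Hence
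\[
|v(a)-v(b)|\le\big(d(a,b)-(1-\eta)(h(a)+h(b))\big)^+\qquad(a,b\in K).
\]
Let $x,y\in M$ with $r=h(x)+d(x,y)<r_0$. Both points are within $r$ of one point of $K'$. So $d(x',y')\le e_K(x,y)+\eta r$, and $h(x'),h(y')\le2r$. Using $h(x)\le d(x,K)+h(x')$ and the same for $y$, we get
\begin{equation}\label{eq:local}
\begin{split}
|v(x')-v(y')|&\le\big(e_K(x,y)-h(x')-h(y')\big)^++5\eta r\\
&\le e_{K'}(x,y)+5\eta\big(h(x)+d(x,y)\big).
\end{split}
\end{equation}

We cut the chain into consecutive blocks. A block starting at $i<n$ ends at the first $j>i$ for which the length $\ell_{ij}$ of $z_i,\dots,z_j$ is at least $h(z_i)$. Such a $j$ exists because $z_n\in K'$. By minimality $d(z_i,z_{j-1})\le h(z_i)$, so $e_{K'}(z_i,z_{j-1})=0$. Both $h(z_i)+d(z_i,z_{j-1})$ and $h(z_{j-1})+d(z_{j-1},z_j)$ are at most $2\ell_{ij}<r_0$. Two applications of \eqref{eq:local} give
\[
|v(z_i')-v(z_j')|\le e_{K'}(z_{j-1},z_j)+20\eta\ell_{ij}.
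\]
Summing over the blocks proves the lemma.
\end{proof}

\begin{definition}
A family $\K$ of nonempty compact subsets of $M$ is \emph{rich} if it contains all nonempty finite sets, and every fragment of positive measure contains a member of $\K$ of positive measure. For a nonempty finite family $\J\sbs\K$ we write $e_\J=\max_{K\in\J}e_K$.
\end{definition}

\begin{proposition}[Chain Estimate]\label{prop:chain}
Assume {\rm(I)} and {\rm(II)}, and let $\K$ be rich. For all $a,b\in M$ and $\Lambda,\eps>0$ there is a finite family $\J\sbs\K$ such that every chain from $a$ to $b$ of length at most $\Lambda$ satisfies
\[
\sum_ie_\J(z_{i-1},z_i)\ge d(a,b)-\eps .
\]
\end{proposition}

\begin{proof}
Suppose not. Then $a\neq b$, and for each $\J$ there is a chain violating the inequality, with consecutive points distinct. Choose times $0=s_0<\dots<s_n=\Lambda$ with $s_i-s_{i-1}\ge d(z_{i-1},z_i)$. Let $T_\J$ be the set of these times, put $\gamma_\J(s_i)=z_i$, and define $\theta_\J\colon[0,\Lambda]\to[0,1]$ by
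\[
\theta_\J=\frac{e_\J(z_{i-1},z_i)}{s_i-s_{i-1}}\quad\text{on }(s_{i-1},s_i).
\]
Let $\U$ be an ultrafilter on the set of all $\J$ which contains $\{\J:K\in\J\}$ for every $K\in\K$. Along $\U$, let $T$ be the Hausdorff limit of $T_\J$, and let $\theta$ be the weak$^*$ limit of $\theta_\J$ in $L_\infty[0,\Lambda]$. Then
\begin{equation}\label{eq:theta}
\int_0^\Lambda\theta\,d\lambda\le d(a,b)-\eps.
\end{equation}

For $s\in T$ let $s_\J$ be a point of $T_\J$ nearest to $s$. The formula $\gamma(s)=(\gamma_\J(s_\J))_\J$ defines a $1$-Lipschitz map $\gamma\colon T\to M^\U$. With $\pi\colon M^\U\to M$ given by (I), the map $\sigma=\pi\circ\gamma$ is $1$-Lipschitz, $\sigma(0)=a$ and $\sigma(\Lambda)=b$. For $s<t$ in $T$, let $Z_\J(s,t)$ be the part of the chain between the times $s_\J$ and $t_\J$. Its length is at most $t_\J-s_\J$, and for every $K\in\K$,
\begin{equation}\label{eq:portion}
\lim_\U\sum_{\text{steps of }Z_\J(s,t)}e_K\le\int_s^t\theta\,d\lambda .
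\end{equation}

\emph{Claim 1. If $(s,t)$ is a gap of $T$, then $d(\sigma(s),\sigma(t))\le\int_s^t\theta\,d\lambda$.}

For $\U$-most $\J$, one step of $Z_\J(s,t)$ passes over the time $(s+t)/2$. Its two times tend to $s$ and $t$, so its endpoints represent $\gamma(s)$ and $\gamma(t)$. The set $F=\{\sigma(s),\sigma(t)\}$ belongs to $\K$. By \eqref{eq:excess},
\[
d(\sigma(s),\sigma(t))=e_M(\gamma(s),\gamma(t))=e_F(\gamma(s),\gamma(t)),
\]
and the claim follows from \eqref{eq:portion}.

\emph{Claim 2. We have $\MD(\sigma,s)\le\theta(s)$ for almost every $s\in T$.}

Otherwise $\MD(\sigma,\cdot)>\theta+21\eta$ on a set $B$ of positive measure, for some $\eta\in(0,1)$. The map $\sigma$ is locally constant on $T\setminus\gamma^{-1}(M)$, so $\sigma=\gamma$ on $B$. Take $A\sbs B$ and $c$ from Theorem~\ref{thm:kirchheim}. Since $\sigma$ is $1$-Lipschitz, $\MD(\sigma,\cdot)\le c+\eta$ at the nonisolated points of $A$.

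The set $K=\sigma(A)$ is a fragment, and $u(\sigma(s))=cs$ is as in Lemma~\ref{lem:blocks}. By (II), $G_K(\eta,r_0)$ has positive measure for some $r_0$. It therefore contains some $K'\in\K$ of positive measure. Put $A'=A\cap\sigma^{-1}(K')$.

Let $s<t$ in $A'$ with $t-s<r_0/2$. Add $\sigma(s)$ at the start of $Z_\J(s,t)$ and $\sigma(t)$ at its end. The lengths of the two new steps tend to $0$ along $\U$, because $\sigma=\gamma$ on $A'$. Lemma~\ref{lem:blocks} and \eqref{eq:portion} give
\[
c\,\lambda(A'\cap[s,t])\le\int_s^t\theta\,d\lambda+20\eta(t-s).
\]
Take for $s$ a density point of $A'$ which is a Lebesgue point of $\theta$, and let $t\downarrow s$ in $A'$. We get $c\le\theta(s)+20\eta$, so $\MD(\sigma,s)\le\theta(s)+21\eta$. This contradiction proves Claim 2.

Finally, extend the function $d(a,\sigma(\cdot))$ affinely over the gaps of $T$ and integrate its derivative. The two claims give $d(a,b)\le\int_0^\Lambda\theta\,d\lambda$, contradicting \eqref{eq:theta}.
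\end{proof}

\subsection{Transverse measures}

We now describe the kernel of the $L$-projection.

\begin{definition}
A measure $\mu$ on $\widetilde M$ \emph{ignores} a compact set $K\sbs M$ if $\int(e_K/d)\,d\mu=0$. Equivalently, for every $\kappa>0$ the set
\[
W(K,\kappa)=\{(x,y)\in\widetilde M:e_K(x,y)\ge\kappa\,d(x,y)\}
\]
is $\mu$-null. We call $\mu$ \emph{transverse} if the compact sets that it ignores form a rich family. We put $\Sg=\{\Phi^*\mu:\mu\text{ is transverse}\}$.
\end{definition}

A measure that ignores $K$ also ignores its compact subsets. Applying richness twice, we see that a sum of two transverse measures is transverse. Transversality is also preserved by nonnegative multiples and by the flip, and the flip changes the sign of $\Phi^*\mu$. Hence $\Sg$ is a linear subspace of $X^{**}$.

\begin{proposition}\label{prop:trivial}
If {\rm(I)} and {\rm(II)} hold, then $X\cap\Sg=\{0\}$.
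\end{proposition}

\begin{proof}
Let $m=\Phi^*\mu\in X$ with $\mu$ transverse, and let $f\in\Lip_0(M)$ be $1$-Lipschitz. Fix $\eps\in(0,1)$ and a finite set $F\ni0$, and put $\Lambda=(1+\diam F)/\eps$. By Proposition~\ref{prop:chain}, there is a finite family $\J$ of sets ignored by $\mu$ such that $\sum_i e_\J(z_{i-1},z_i)\ge(1-\eps)d(a,b)$ for every chain of length at most $\Lambda$ between points $a,b\in F$. Define a pseudometric by
\[
\rho(x,y)=\inf\sum_i\big(e_\J(z_{i-1},z_i)+\eps\,d(z_{i-1},z_i)\big),
\]
the infimum being over all chains from $x$ to $y$. Then $\rho\le e_\J+\eps d\le2d$. Considering separately the chains of length at most $\Lambda$ and the longer ones, we see that $\rho\ge d$ on $F$.

The function $g=\min_{a\in F}(f(a)+\rho(a,\cdot))$ therefore agrees with $f$ on $F$ and is $2$-Lipschitz. It satisfies $|\Phi g|\le\eps+\sum_{K\in\J}e_K/d$, so $|\langle g,m\rangle|\le\eps\|\mu\|$. As $F$ increases and $\eps\to0$, the functions $g$ converge weak$^*$ to $f$. Thus $\langle f,m\rangle=0$.
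\end{proof}

\begin{proposition}\label{prop:transverse}
If {\rm(I)} and {\rm(II)} hold, then every $\psi\in X^{**}$ satisfying \eqref{eq:sing} for some $\omega\in(0,1)$ belongs to $\Sg$.
\end{proposition}

\begin{proof}
The convex function $m\mapsto\|\psi+m\|+\omega\|m\|$ on $X$ is minimal at $0$. By the sum rule for subdifferentials and the Hahn--Banach theorem, some element of $B_{X^{***}}$ takes the value $\|\psi\|$ at $\psi$ and restricts to a functional $g\in X^*$ with $\|g\|\le\omega$. Goldstine's theorem gives a net $(g_\alpha)$ of $1$-Lipschitz functions with
\[
g_\alpha\to g\text{ pointwise},\qquad\langle g_\alpha,\psi\rangle\to\|\psi\|.
\]
Write $\psi=\Phi^*\mu$ with $\|\mu\|=\|\psi\|$. We show that $\mu$ is transverse. If $f$ is $1$-Lipschitz and $\Phi f\le1-c$ on a set $V\sbs\widetilde M$, then
\begin{equation}\label{eq:null}
c\,\mu(V)\le\int(1-\Phi f)\,d\mu=\|\psi\|-\langle f,\psi\rangle .
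\end{equation}

\emph{Step 1: $\mu$ ignores finite sets.} Suppose that $W=W(F,\kappa)$ has positive measure for some finite $F$. A pair $(x,y)\in W$ has distinct nearest points $x',y'\in F$, and satisfies
\[
\kappa\,d(x,y)\le d(x',y')\le2d(x,y),\qquad d(x,F)+d(y,F)\le d(x,y).
\]
So $x$ and $y$ stay in a bounded set, and $d(x,y)$ is bounded away from zero on $W$.

Let $\U$ be an ultrafilter on $W$ that contains the complements of all $\mu$-null sets. Every member of $\U$ has positive measure. The two coordinate maps define points $\xi,\zeta\in M^\U$ with $e_M(\xi,\zeta)\ge e_F(\xi,\zeta)>0$. By (I) and \eqref{eq:excess}, the points $p=\pi\xi$ and $q=\pi\zeta$ are distinct. Put $\beta=(1-\omega)d(p,q)/3$. By \eqref{eq:trunk}, the set
\[
V=\{(x,y)\in W:d(x,p)+d(p,q)+d(q,y)\le d(x,y)+\beta\}
\]
belongs to $\U$. Eventually $g_\alpha(p)-g_\alpha(q)\le\omega d(p,q)+\beta=d(p,q)-2\beta$. For such $\alpha$ we have $g_\alpha(x)-g_\alpha(y)\le d(x,y)-\beta$ on $V$. Since $d$ is bounded on $V$, \eqref{eq:null} gives $\mu(V)=0$, a contradiction.

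\emph{Step 2: every fragment $K$ of positive measure contains a compact set of positive measure ignored by $\mu$.} Let $\gamma\colon A\to K$ be a parametrization. For a Lipschitz function $f$ on $M$, extend $f\circ\gamma$ affinely over the gaps of $A$. Let $\dot f$ be the derivative of the extension, taken to be zero outside the convex hull of $A$. Then $\dot g_\alpha\to\dot g$ weak$^*$ in $L_\infty$, and hence weakly in $L_1$. By Mazur's theorem there are convex combinations $f_n$ of the $g_\alpha$ with
\[
\langle f_n,\psi\rangle\to\|\psi\|,\qquad\|\dot f_n-\dot g\|_1\le4^{-n}.
\]
By the Hardy--Littlewood maximal inequality, the set of $s$ for which $\int_{s-r}^{s+r}|\dot f_n-\dot g|>2^{-n}r$ for some $r>0$ has measure $O(2^{-n})$. Using also (II), we find $N$ and a compact set $K'\sbs K$ of positive measure such that
\begin{enumerate}
\item[(i)] $\int_{s-r}^{s+r}|\dot f_n-\dot g|\,d\lambda\le2^{-n}r$ whenever $\gamma(s)\in K'$, $r>0$ and $n\ge N$;
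\item[(ii)] for every $\eta>0$ there is $r>0$ with $K'\sbs G_K(\eta,r)$.
\end{enumerate}

Fix $\kappa>0$, put $\eta=(1-\omega)\kappa/4$, and take $r$ as in (ii). Let $V$ be the set of pairs in $W(K',\kappa)$ with $d(x,y)<r/2$. Take $(x,y)\in V$, write $\ell=d(x,y)$, and let $p\in K'$ be nearest to $x$. Since $d(x,K')+d(y,K')\le\ell$, the points $x,y$ are within $2\ell$ of $p$, and their nearest points $x',y'\in K$ are within $3\ell$ of $p$. Thus $\Delta_K(x,y)\le2\eta\ell$, and by (i)
\[
f_n(x')-f_n(y')\le\omega\,d(x',y')+3\cdot2^{-n}\ell\qquad(n\ge N).
\]
Also $e_K(x,y)\ge e_{K'}(x,y)\ge\kappa\ell>0$, so $d(x,K)+d(y,K)=\ell-e_K(x,y)$. Therefore
\begin{align*}
f_n(x)-f_n(y)&\le\ell-e_K(x,y)+\omega\big(e_K(x,y)+2\eta\ell\big)+3\cdot2^{-n}\ell\\
&\le\big(1-2\eta+3\cdot2^{-n}\big)\ell .
\end{align*}
By \eqref{eq:null}, $\mu(V)=0$.

The remaining pairs of $W(K',\kappa)$ have $d(x,y)\ge r/2$. They lie in $W(F,\kappa/2)$, where $F$ is a finite $\kappa r/8$-dense subset of $K'$, and this set is null by Step 1. Hence $\mu$ ignores $K'$.
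\end{proof}

\subsection{Main results}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M$ be a complete metric space. Then $\F(M)$ is $L$-embedded in its bidual if and only if $M$ satisfies {\rm(I)} and {\rm(II)}. In that case $\F(M)^{**}=\F(M)\oplus_1\Sg$.
\end{theorem}

\begin{proof}
Necessity is Propositions~\ref{prop:necI} and~\ref{prop:necII}. Sufficiency and the last assertion follow from Propositions~\ref{prop:trivial} and~\ref{prop:transverse}, by Lemma~\ref{lem:ekeland} and its proof.
\end{proof}

Condition (II) passes to subsets, since $\Delta_K(x,y)$ does not depend on the ambient space. This gives the next corollary, whose second assertion was proved for compact $N$ in \cite[Theorem~B]{B1}.

\begin{corollary}\label{cor:proper}
The free space of a proper metric space is $L$-embedded if and only if {\rm(II)} holds. If $\F(M)$ is $L$-embedded and $N\sbs M$ is a proper metric space, then $\F(N)$ is $L$-embedded.
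\end{corollary}

\begin{corollary}\label{cor:connected}
Let $M$ be a proper connected metric space with locally finite $\H^1$-measure. Then $\F(N)$ is $L$-embedded, and hence weakly sequentially complete, for every nonempty closed set $N\sbs M$.
\end{corollary}

\begin{proof}
It suffices to check (II) for $M$. Let $K$ be a fragment. By the density theorem for Hausdorff measures \cite[2.10.19(4)]{Federer}, $\H^1(B(p,r)\setminus K)=o(r)$ at almost every $p\in K$. Fix such a $p$. Let $x\in M$ and $h=d(x,K)>0$. By connectedness, the $1$-Lipschitz function $d(x,\cdot)$ maps $B(x,h)$ onto $[0,h)$. Hence
\[
h\le\H^1(B(x,h))\le\H^1\big(B(p,2d(x,p))\setminus K\big)=o(d(x,p)).
\]
Since $\Delta_K(x,y)\le2(d(x,K)+d(y,K))$, condition (II) follows.
\end{proof}

\begin{corollary}\label{cor:structure}
If $M$ is separable and $\F(M)$ is $L$-embedded, then there is a countable union of fragments $R\sbs M$ such that $M\setminus R$ is purely $1$-unrectifiable.
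\end{corollary}

\begin{proof}
The family of all fragments is rich. Apply Proposition~\ref{prop:chain} to it for all $a,b$ in a countable dense set $Q$ and all rational $\Lambda,\eps>0$. Let $R$ be the union of the fragments so obtained.

Suppose that $K\sbs M\setminus R$ is a fragment of positive measure, with parametrization $\gamma\colon A\to K$ and constant $L$. By the Lebesgue density theorem there are $s<t$ in $A$ with $L\lambda([s,t]\setminus A)<\ell/4$, where $\ell=t-s$. Take $a,b\in Q$ within $\ell/10$ of $\gamma(s)$ and $\gamma(t)$, and rationals $\Lambda>(L+1)\ell$ and $\eps<\ell/10$. Let $\J$ be the corresponding family. Its union is at a positive distance $h$ from $K$.

Choose $s=s_0<\dots<s_n=t$ in $A$ so that each interval $(s_{i-1},s_i)$ is either a gap of $A$ or shorter than $h/L$. The chain $a,\gamma(s_0),\dots,\gamma(s_n),b$ has length less than $\Lambda$. The function $e_\J$ vanishes on its steps, except perhaps the first, the last, and those across gaps. So the sum of $e_\J$ over the steps is at most $\ell/5+\ell/4<7\ell/10\le d(a,b)-\eps$, a contradiction.
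\end{proof}

A set of $\sigma$-finite measure cannot meet uncountably many disjoint arcs in positive measure. So, by Corollaries~\ref{cor:proper} and~\ref{cor:structure}, $\F(M)$ is not $L$-embedded if $M$ contains a bi-Lipschitz copy of $[0,1]\times C$ with $C$ compact and uncountable. In \cite{B1} this conclusion was obtained for copies of small distortion of balls of normed spaces of dimension at least two.

\begin{example}\label{ex:dust}
Let $K=[0,1]\times\{0\}$ and $M=K\cup\{(k2^{-n},2^{-n}):n\ge1,\ 0\le k\le2^n\}$, with the Euclidean metric. Then $M$ is compact and $\H^1(M)=1$. For every $p\in K$ and every $n$, there are consecutive points $x,y$ at height $2^{-n}$ within $2^{1-n}$ of $p$. They satisfy $\Delta_K(x,y)=2^{-n}$. So (II) fails, and $\F(M)$ is not $L$-embedded.

Now give $M$ the bi-Lipschitz equivalent metric $|x_1-y_1|+x_2+y_2$ (for $x\ne y$). It becomes a compact subset of a complete $\R$-tree, so its free space is $L$-embedded by \cite{Godard} and Corollary~\ref{cor:proper}.
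\end{example}

\section{Length spaces}\label{sec:length}

By an \emph{arc} we mean the image of an injective rectifiable curve. Its length equals its $\H^1$-measure. The image of any rectifiable curve with distinct endpoints contains an arc with the same endpoints. Thus $M$ is a \emph{length space} if the distance between any two distinct points is the infimum of the lengths of the arcs joining them.

\begin{theorem}\label{thm:length}
For a complete length space $M$ the following are equivalent.
\begin{enumerate}
\item $\F(M)$ is $L$-embedded in its bidual.
\item For all $a\ne b$ in $M$ and $\Lambda,\eps>0$ there is a compact set $E$ with $\H^1(E)<\infty$ such that $\H^1(\Gamma\cap E)\ge d(a,b)-\eps$ for every arc $\Gamma$ from $a$ to $b$ of length at most $\Lambda$.
\item There is $c\in(0,1]$ with the following property. For all $a\ne b$ in $M$ and $\Lambda>0$ there is a Borel set $E$ with $\H^1(E)<\infty$ such that $\H^1(\Gamma\cap E)\ge c\,d(a,b)$ for every arc $\Gamma$ from $a$ to $b$ of length at most $\Lambda$.
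\end{enumerate}
Since {\rm(3)} is invariant under bi-Lipschitz homeomorphisms, so is {\rm(1)} within the class of complete length spaces.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Apply Proposition~\ref{prop:chain} to the family of all fragments, and let $E$ be the union of the members of $\J$. Let $\gamma$ parametrize $\Gamma$ by arclength, and divide its domain into intervals of equal length $h$. If the corresponding step has $e_\J>0$, then $d(\gamma(\cdot),E)<2h$ on the whole interval. Hence
\[
d(a,b)-\eps\le\lambda\{s:d(\gamma(s),E)<2h\}.
\]
As $h\to0$, the right-hand side tends to $\H^1(\Gamma\cap E)$.

(2)$\Rightarrow$(3) holds with $c=1/2$.

(3)$\Rightarrow$(1). Choose a maximal family $(K_j)$ of compact subsets of arcs which have positive measure and pairwise null intersections. By maximality, every arc is covered up to a null set by countably many $K_j$. Let $\Omega$ be the disjoint union of the measure spaces $(K_j,\H^1)$. Then $L_1(\Omega)$ is the $\ell_1$-sum of the spaces $L_1(K_j)$, and its dual $L_\infty(\Omega)$ is the $\ell_\infty$-sum of the spaces $L_\infty(K_j)$.

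Let $\gamma_j$ be the arclength parametrization of an arc containing $K_j$. Define $D\colon\Lip_0(M)\to L_\infty(\Omega)$ by $Df=(f\circ\gamma_j)'\circ\gamma_j^{-1}$ on $K_j$. This map is weak$^*$ continuous on bounded sets, so $D^*$ maps $L_1(\Omega)$ into $X$.

Let $\gamma$ parametrize any arc $\Gamma$ by arclength. Both $\gamma$ and $\gamma_j$ have metric differential $1$ almost everywhere. So at almost every $p\in\Gamma\cap K_j$, both $|Df(p)|$ and $|(f\circ\gamma)'(\gamma^{-1}(p))|$ equal the limit of $|f(q)-f(p)|/d(p,q)$ as $q\to p$ in $\Gamma\cap K_j$. It follows that the increment of $f$ along $\Gamma$ is at most $\|Df\|_\infty\H^1(\Gamma)$. As $M$ is a length space, $D$ is an isometry.

We use the Yosida--Hewitt decomposition $L_\infty(\Omega)^*=L_1(\Omega)\oplus_1L_s$, where $L_s$ is the band of functionals disjoint from $L_1(\Omega)$ (see \cite[Section~IV.1]{HWW}). By the Hahn--Banach theorem, every $\varphi\in X^{**}$ equals $D^*h+D^*\nu$ with $h\in L_1(\Omega)$, $\nu\in L_s$ and $\|h\|+\|\nu\|=\|\varphi\|$. It therefore suffices to prove that $X\cap D^*(L_s)=\{0\}$.

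Let $m=D^*\nu\in X$ with $\nu\in L_s$, and let $f\in\Lip_0(M)$ be $1$-Lipschitz. Fix $\eps\in(0,1)$ and a finite set $F\ni0$ with at least two points. Put $\Lambda=\diam(F)/\eps$, and let $E$ be the union of the sets given by (3) for the pairs of points of $F$. Then $\one_E$ defines an element of $L_1(\Omega)$, supported on countably many $K_j$, and $|\nu|\wedge\one_E=0$. So there is a Borel set $E'\sbs E$ with
\[
|\nu|(E')<\eps,\qquad\|\one_E-\one_{E'}\|_{L_1(\Omega)}<\frac c2\min_{a\ne b\in F}d(a,b).
\]
Every arc $\Gamma$ of length at most $\Lambda$ between points $a\neq b$ of $F$ then satisfies $\H^1(\Gamma\cap E')\ge\frac c2d(a,b)$. Put $\rho(x,x)=0$ and, for $x\ne y$,
\[
\rho(x,y)=\frac2c\,\inf\big\{\H^1(\Gamma\cap E')+\eps\H^1(\Gamma):\Gamma\text{ is an arc from }x\text{ to }y\big\}.
\]
This is a pseudometric with $\rho\le(4/c)d$ on $M$ and $\rho\ge d$ on $F$.

The function $g=\min_{a\in F}(f(a)+\rho(a,\cdot))$ agrees with $f$ on $F$ and is $4/c$-Lipschitz. By Lebesgue's differentiation theorem along the curves $\gamma_j$, we have $|Dg|\le\frac2c(\one_{E'}+\eps)$. Hence $|\langle g,m\rangle|\le\frac2c\eps(1+\|\nu\|)$. Letting $F$ increase and $\eps\to0$ gives $\langle f,m\rangle=0$.
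\end{proof}

\begin{example}\label{ex:ladder}
Let $M$ be the union of the boundaries of the squares
\[
[(k-1)2^{-n},k2^{-n}]\times[0,2^{-n}],\qquad n\ge0,\ 1\le k\le2^n,
\]
with its intrinsic metric. The boundaries of the squares of side $2^{-n}$ lie within $2^{1-n}$ of the base $[0,1]\times\{0\}$. So $M$ is compact, and hence geodesic. It is a countable union of segments, so its $\H^1$-measure is $\sigma$-finite.

Let $\Gamma_n$ be the arc from $(0,0)$ to $(1,0)$ that goes up to height $2^{-n}$, across, and down. These arcs have length at most $3$. Their horizontal parts are disjoint, and the lengths of their vertical parts tend to $0$. Thus $\H^1(\Gamma_n\cap E)\to0$ for every Borel set $E$ of finite measure. By Theorem~\ref{thm:length}, $\F(M)$ is not $L$-embedded.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \textit{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc., \textbf{375} (2022), 3529--3567.

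\bibitem{APS} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \textit{De Leeuw representations of functionals on Lipschitz spaces}, arXiv:2403.09546.

\bibitem{Bate} D. Bate, \textit{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math., \textbf{224} (2020), 1--65.

\bibitem{B1} B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \textit{On the $L$-embeddability of Lipschitz-free spaces in their biduals}, arXiv:2610.08616.

\bibitem{B2} B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and Th. Schlumprecht, \textit{On complementation and $L$-embedding of Lipschitz-free spaces in their biduals}, arXiv:2610.18608.

\bibitem{CK} M. C\'uth and O. F. K. Kalenda, \textit{Lipschitz-free spaces over separable Banach spaces and their complementability in the bidual}, arXiv:2610.21818.

\bibitem{CKK} M. C\'uth, O. F. K. Kalenda and P. Kaplick\'y, \textit{Finitely additive measures and complementability of Lipschitz-free spaces}, Israel J. Math., \textbf{230} (2019), 409--442.

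\bibitem{Federer} H. Federer, \textit{Geometric measure theory}, Springer-Verlag, New York, 1969.

\bibitem{Godard} A. Godard, \textit{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc., \textbf{138} (2010), 4311--4320.

\bibitem{Godefroy} G. Godefroy, \textit{Sous-espaces bien dispos\'es de $L^1$ -- Applications}, Trans. Amer. Math. Soc., \textbf{286} (1984), 227--249.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \textit{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math., vol. 1547, Springer-Verlag, Berlin, 1993.

\bibitem{Kalton} N. J. Kalton, \textit{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math., \textbf{55} (2004), 171--217.

\bibitem{Kirchheim} B. Kirchheim, \textit{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc., \textbf{121} (1994), 113--123.

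\bibitem{Phelps} R. R. Phelps, \textit{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Math., vol. 1364, Springer-Verlag, Berlin, 1993.

\bibitem{PRZ} A. Proch\'azka and A. Rueda Zoca, \textit{A characterisation of octahedrality in Lipschitz-free spaces}, Ann. Inst. Fourier, \textbf{68} (2018), 569--588.

\bibitem{Weaver} N. Weaver, \textit{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}
\end{document}
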